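# A Julia–Wolff–Carathéodory theorem of infinite order, and rigidity on sets of positive measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a holomorphic map between smooth strongly pseudoconvex domains of $\mathbb C^n$, $n\ge2$. We prove that at almost every boundary point where $f$ has finite angular derivative, the derivatives of $f$ of all orders have admissible limits. If the boundaries are real analytic and these points form a set of positive measure, then $f$ is a covering map. In particular, a self-map of the unit ball with finite angular derivative on a set of positive measure is an automorphism. We also prove the corresponding statement for infinitesimal generators.

## 0. Introduction

Let $f$ be a holomorphic self-map of the unit disk $\Delta$. According to the classical Julia–Wolff–Carathéodory theorem, if the quotient $(1-|f(\zeta)|)/(1-|\zeta|)$ stays bounded along some sequence tending to $p\in\partial\Delta$, then $f$ and $f'$ have non-tangential limits at $p$ (see [A1] for proofs and history). This is a statement about one point at a time. Here we ask what happens when its hypothesis holds on a set of positive measure. In several variables the answer is much stronger than what one gets by applying the theorem at each point.

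Throughout the paper $n\ge2$, and $D,\tilde D\subset\mathbb C^n$ are bounded strongly pseudoconvex domains with $C^\infty$ boundary. We write $\delta$ for the distance from $\partial D$, and $\rho$ for a smooth defining function equal to the signed distance near $\partial D$. The corresponding objects for $\tilde D$ carry a tilde. Put
$$\tau(z,w)=|\partial\rho_w(z-w)|+\|z-w\|^2,\qquad K(p,M)=\{z\in D\mid \tau(z,p)<M\delta(z)\}.$$
A function has *$K$-limit* (or *admissible limit*) $L$ at $p\in\partial D$ if it tends to $L$ as $z\to p$ in each $K(p,M)$. In the unit ball $B^n$ these regions are equivalent to the Korányi regions. For a holomorphic map $f\colon D\to\tilde D$ set
$$\alpha_f(p)=\liminf_{z\to p}\frac{\tilde\delta(f(z))}{\delta(z)},\qquad E_f=\{p\in\partial D\mid\alpha_f(p)<+\infty\}.$$
At the points of $E_f$ we say that $f$ has *finite angular derivative*. The function $\alpha_f$ is lower semicontinuous, so $E_f$ is a Borel set. Measure on $\partial D$ always means surface measure.

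The basic result in several variables is due to Rudin. We recall only its radial part.

**Theorem 0.1** (Rudin [R1, Theorem 8.5.6]). *Let $f\colon B^n\to B^n$ be holomorphic and $p\in E_f$. Then $f$ has a $K$-limit $q\in\partial B^n$ at $p$. If $v\perp p$ and $w\perp q$, then as $t\to1^-$:*

(i) *$(1-\langle f(tp),q\rangle)/(1-t)$ and $\langle df_{tp}(p),q\rangle$ tend to $\alpha_f(p)$;*

(ii) *$\langle f(tp),w\rangle$ and $\langle df_{tp}(v),q\rangle$ are $o((1-t)^{1/2})$;*

(iii) *$\langle df_{tp}(p),w\rangle=o((1-t)^{-1/2})$ and $\langle df_{tp}(v),w\rangle=O(1)$.*

The exponents are sharp, and the Jacobian matrix need not converge, or even stay bounded. Abate [A2] treated strongly pseudoconvex domains, and Arosio and Fiacchi [AF] convex domains of finite type.

There is a parallel theory for the infinitesimal generator $G$ of a one-parameter semigroup $\{\varphi_t\}$ of holomorphic self-maps of $B^n$, defined by $\partial\varphi_t/\partial t=G\circ\varphi_t$. There the role of the condition $p\in E_f$ is played by
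$$\liminf_{t\to1^-}\operatorname{Re}\frac{\langle G(tp),p\rangle}{t-1}<+\infty.\tag{0.1}$$
Assuming also $G(tp)\to0$, Elin, Reich and Shoikhet [ERS] derived a Julia lemma from (0.1). Under further hypotheses, Bracci and Shoikhet [BS] and Abate and Raissy [AR] obtained analogues of Theorem 0.1. All these results concern first derivatives at a single point.

Far more is known when the whole boundary is sent to the boundary.

**Theorem 0.2** (Alexander [Al], Fefferman [F], Lewy [L], Pinchuk [P1, P3]). *A proper holomorphic map $f\colon D\to\tilde D$ is an unbranched covering and extends smoothly to $\overline D$. It extends holomorphically past $\overline D$ if the boundaries are real analytic, and it is an automorphism if $D=\tilde D=B^n$.*

The local versions of this theorem (see [R2], [PT]) require an open piece of $\partial D$ to be sent into $\partial\tilde D$. Rigidity theorems at one point, such as that of Burns and Krantz [BK], require contact of higher order with a given map. Neither kind of result applies when $E_f$ is, say, a Cantor set of positive measure and nothing else is known about $f$.

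Our first two theorems settle this case in the ball.

**Theorem 0.3.** *Let $f\colon B^n\to B^n$ be holomorphic, $n\ge2$. If $E_f$ has positive measure, then $f$ is an automorphism of $B^n$.*

**Theorem 0.4.** *Let $G$ be an infinitesimal generator on $B^n$, $n\ge2$. If (0.1) holds for all $p$ in a set of positive measure, then $G$ generates a group of automorphisms of $B^n$.*

Both statements fail in the disk, as $f(\zeta)=\zeta^2$ and $G(\zeta)=-\zeta(1+\zeta)/(1-\zeta)$ show.

Between general smooth domains, $E_f$ can be a Cantor set of positive measure (Example 1.6). Our main theorem says that the regularity in Theorem 0.2 nevertheless holds at almost every point of $E_f$.

**Theorem 0.5.** *Let $D,\tilde D\subset\mathbb C^n$, $n\ge2$, be bounded strongly pseudoconvex domains with $C^\infty$ boundary, and let $f\colon D\to\tilde D$ be any holomorphic map. Then for almost every $p\in E_f$:*

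(i) *every partial derivative of $f$, of every order, has a finite $K$-limit at $p$, and the $K$-limit of $df$ is invertible;*

(ii) *the Taylor series formed with these limits is a formal equivalence of the boundaries: if $\hat f$ is a smooth map with this Taylor series at $p$, then $\tilde\rho\circ\hat f|_{\partial D}$ vanishes to infinite order at $p$;*

(iii) *if $\partial D$ is real analytic near $p$ and $\partial\tilde D$ is real analytic near the $K$-limit $f(p)$, then $f$ extends biholomorphically to a neighbourhood of $p$, and the extension sends $\partial D$ into $\partial\tilde D$.*

Combined with continuation and uniformization theorems of Pinchuk and of Nemirovski and Shafikov, this gives global rigidity.

**Theorem 0.6.** *Let $D,\tilde D\subset\mathbb C^n$, $n\ge2$, be bounded strongly pseudoconvex domains with real analytic boundary, and let $f\colon D\to\tilde D$ be holomorphic. If $E_f$ has positive measure, then $f$ is an unbranched covering map. In particular, $f$ is a biholomorphism if it is injective or if $\tilde D$ is simply connected.*

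**Remark 0.7.** If $f$ has a limit in $\partial\tilde D$ along the inner normal at $p$, and $df$ is bounded on that normal, then $p\in E_f$. So, for instance, a self-map of $B^n$ whose first derivatives lie in some Hardy space $H^\varepsilon$ either is an automorphism or has almost all its radial limits inside $B^n$.

**Remark 0.8.** Several of our tools come from the theory of proper maps:

- Pinchuk's scaling method [P3];
- Webster's totally real lift of the boundary [W];
- almost analytic extensions, as used by Nirenberg, Webster and Yang [NWY];
- the second order differential equations attached to a hypersurface by Segre [Se] (see also [Su]);
- the Schwarzian tensor [Y], and the determination of equivalences by their 2-jets [CM].

The reflection principle, on which that theory relies, is not available across a Cantor set. We replace it by the following observation. The failure of $f$ to preserve Segre's equations is measured by a quantity that is almost holomorphic and *invariant* under the anisotropic dilations. First order information at density points of $E_f$ therefore forces this quantity to tend to zero, and a uniqueness argument of Lusin–Privalov type takes over.

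We end the paper with three examples showing the limits of these results.

## 1. Proofs

We write $z=(z_1,z')\in\mathbb C\times\mathbb C^{n-1}$. The letters $C,c$ denote positive constants, and $O(r^\infty)$ means $O(r^k)$ for every $k$. We shall use the following known facts.

**(A)** Almost every point of a measurable set $E\subset\partial D$ is a density point of $E$ with respect to the balls $\{x\in\partial D\mid\tau(x,p)<r^2\}$; see [St]. Density points are always meant in this sense.

**(B)** (Lusin–Privalov; see [CL, Chapter 8].) A meromorphic function on $\Delta$ with non-tangential limit $0$ on a set of positive length vanishes identically.

**(C)** (See [HW].) A smooth function, or section of a holomorphic vector bundle, on a totally real submanifold of maximal dimension has an *almost analytic extension*. This is a smooth extension whose $\bar\partial$ vanishes to infinite order on the submanifold. It can be taken holomorphic near a compact set around which the data are real analytic.

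**(D)** (Balogh–Bonk [BB, Corollary 1.3], combined with the ball-box estimate in the same paper.) The Kobayashi distance satisfies
$$k_D(z,w)=\log\frac{\tau(z,w)+\delta(z)+\delta(w)}{\sqrt{\delta(z)\delta(w)}}+O(1).$$

Let $f\colon D\to\tilde D$ be holomorphic, and insert (D) in the inequality $k_{\tilde D}(f(z),f(w))\le k_D(z,w)$. Keeping $w$ fixed we get
$$\tilde\delta(f(z))\ge c\,\delta(z).\tag{1.1}$$
If $p\in E_f$, let instead $w\to p$ along a sequence realizing $\alpha_f(p)$ and such that $f(w)$ tends to some $q\in\partial\tilde D$. We obtain a rough form of Julia's lemma:
$$\tilde\tau(f(z),q)+\tilde\delta(f(z))\le\frac{\bigl(\tilde\tau(f(z),q)+\tilde\delta(f(z))\bigr)^2}{\tilde\delta(f(z))}\le C\alpha_f(p)(M+1)^2\delta(z)\tag{1.2}$$
for $z\in K(p,M)$, with $C$ independent of $p$. In particular $f$ has $K$-limit $q$ at $p$, and we write $q=f(p)$.

Given $p\in\partial D$, an affine map followed by a quadratic shear in the first variable produces *normal coordinates* at $p$. In them $p=0$ and
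$$\rho(z)=\rho_0(z)+O(|z_1|\,\|z\|+\|z\|^3),\qquad\rho_0(z)=2\operatorname{Re}z_1+\|z'\|^2,$$
and $\tau(z,p)$ is comparable to $|z_1|+\|z'\|^2$ near $p$. For the ball no shear is needed. Put
$$\mathbb H=\{\rho_0<0\},\qquad\Lambda_r(z)=(r^2z_1,rz').$$
Then $r^{-2}\rho\circ\Lambda_r\to\rho_0$ locally uniformly as $r\to0$. Hence for each compact $X\subset\mathbb H$ and small $r$, the sets $\Lambda_r(X)$ lie in a fixed $K(p,M)$, and $\delta$ is comparable to $r^2$ on them. Conversely, if $z\in K(p,M)$ is close to $p$ and $r=\delta(z)^{1/2}$, then $\Lambda_r^{-1}z$ lies in a compact subset of $\mathbb H$ independent of $z$.

For $p\in E_f$ we use normal coordinates at $p$ and at $f(p)$, and set $f_r=\Lambda_r^{-1}\circ f\circ\Lambda_r$. A *blow-up* of $f$ at $p$ is a locally uniform limit on $\mathbb H$ of $f_r$ along a sequence $r\to0$.

**Lemma 1.1.** *Let $p\in E_f$.*

(i) *Every sequence $r\to0$ has a subsequence giving a blow-up. Every blow-up $F$ maps $\mathbb H$ into $\mathbb H$, satisfies $|\rho_0\circ F|\ge c|\rho_0|$, and has $F(-te_1)\to0$ as $t\to0^+$.*

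(ii) *Let $p$ be a density point of $E\subset\partial D$. Then every value of $(\rho_0\circ F)/\rho_0$ is a limit of values of $\tilde\delta(f(z))/\delta(z)$ at points $z\to p$ lying on inner normals at points of $E$.*

(iii) *If $\rho_0\circ F=a\rho_0$ for a constant $a>0$, then*
$$F(\zeta)=(a\zeta_1,\sqrt a\,U\zeta')\quad\text{with $U$ unitary.}\tag{1.3}$$

*Proof.* (i) follows from (1.1), (1.2) and Montel's theorem.

(ii) Write $\zeta\in\mathbb H$ as $\zeta^0-te_1$, with $\zeta^0\in\partial\mathbb H$ and $t>0$. By density there are $x_r\in E$ with $\Lambda_r^{-1}x_r\to\zeta^0$. Let $z_r$ be the point at distance $2tr^2$ from $x_r$ on the inner normal. Then $\Lambda_r^{-1}z_r\to\zeta$. So $\tilde\delta(f(z_r))/\delta(z_r)\to\rho_0(F(\zeta))/\rho_0(\zeta)$ along the sequence defining $F$.

(iii) Write $F=(F_1,F')$. Applying $\partial\bar\partial$ to the identity gives $\|dF'_\zeta(v)\|^2=a\|v'\|^2$ for all $v$. A holomorphic map of constant norm is constant, so $F'$ is affine, and (i) yields $F'=\sqrt a\,U\zeta'$. Then $\operatorname{Re}(F_1-a\zeta_1)=0$, and (i) yields $F_1=a\zeta_1$. ∎

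**Definition 1.2.** A point $p\in E_f$ is *conformal* if all blow-ups of $f$ at $p$ have the form (1.3).

At a conformal point the blow-ups form a compact family of invertible linear maps. Uniformly on compact subsets of $\mathbb H$, the differential $df_r$ approaches this family and $d^2f_r\to0$. In particular, $df$ is invertible near $p$ in every $K(p,M)$.

Wherever $df$ is invertible we put
$$\Gamma_z(v,w)=df_z^{-1}\bigl(d^2f_z(v,w)\bigr).$$
The trace of $\Gamma_z(v,\cdot)$ is the derivative of $\log\det df$ in the direction $v$.

**Lemma 1.3.** *Let $T_z\colon\mathbb C^n\times\mathbb C^n\to\mathbb C^n$ be symmetric bilinear maps depending holomorphically on $z\in B^n$, and let $g$ be holomorphic on $B^n$. Let $E\subset\partial B^n$ have positive measure. Suppose that for all $p\in E$ and $v\perp p$ the quotient $\langle T_{\lambda p}(v,v),p\rangle/g(\lambda p)$ is eventually defined and tends to $0$ as $\lambda\to1$ non-tangentially. Then $T_z(v,v)=2\ell_z(v)v$ for a holomorphic $1$-form $\ell$ on $B^n$.*

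*Proof.* By Fubini's theorem, for $p$ in a set of positive measure the circle $\{e^{i\theta}p\}$ meets $E$ in a set of positive length. For such $p$, fact (B) gives $\langle T_{\lambda p}(v,v),p\rangle=0$ for all $\lambda\in\Delta$ and $v\perp p$.

Let $A$ be an antisymmetric matrix, so that $A\bar z\perp z$, and let a dot denote the bilinear product. The function $w\cdot T_z(Aw,Aw)$ is holomorphic on $B^n\times\mathbb C^n$. It vanishes on a subset of positive measure of $\{w=\bar z\}$, and hence identically.

If $w\ne0$, every $v$ with $w\cdot v=0$ has the form $Aw$ with $A$ antisymmetric. Therefore $T_z(v,v)\in\mathbb Cv$ for all $v$; in components, $v_jT^k_z(v,v)=v_kT^j_z(v,v)$. So $T_z^j(v,v)/v_j$ is a linear form in $v$ independent of $j$. ∎

*Proof of Theorem 0.3.* By Theorem 0.1.(i) and (ii),
$$\lim_{t\to1^-}\frac{1-\|f(tx)\|}{1-t}=\alpha_f(x)\qquad\text{for }x\in E_f.$$
Egorov's theorem gives a compact set $E\subset E_f$ of positive measure on which the convergence is uniform. In particular $\alpha_f|_E$ is continuous. Let $p\in E$ be a density point of $E$. By Lemma 1.1.(ii), every blow-up at $p$ satisfies $\rho_0\circ F=\alpha_f(p)\rho_0$. Thus $p$ is conformal.

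Normal coordinates for the ball are affine. If $v=(0,v')$, the first component of $\Gamma(v,v)$ at $\Lambda_r\zeta$ equals the first component of $(df_r)^{-1}d^2f_r(v,v)$ at $\zeta$, because the factors $r^2$ and $r^{-2}$ cancel. Since $p$ is conformal, $\langle\Gamma_z(v,v),p\rangle$ has $K$-limit $0$ at $p$ for every $v\perp p$.

Apply Lemma 1.3 with $g=\det df$ and $T=g\Gamma$. On a small ball where $g\neq0$ we find $\Gamma(v,v)=2\ell(v)v$ for a holomorphic $1$-form $\ell$, that is,
$$\partial_j\partial_kf=\ell_j\,\partial_kf+\ell_k\,\partial_jf.$$
Taking traces gives $(n+1)\ell=d\log g$. Hence $u=g^{-1/(n+1)}$ satisfies $du=-u\ell$, and so
$$\partial_j\partial_k(uf)=(\partial_j\partial_ku)f.$$
Differentiating once more yields $(\partial_j\partial_ku)\,\partial_lf=(\partial_j\partial_lu)\,\partial_kf$. For $l\ne k$ the vectors $\partial_lf$ and $\partial_kf$ are independent, so $\partial_j\partial_ku=0$. Thus $u$ and $P=uf$ are affine, and $f=P/u$ is a projective transformation.

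The polynomial $\|P\|^2-|u|^2$ vanishes on $E$, and hence on the whole sphere. It is therefore a constant multiple of $\|z\|^2-1$. The constant is positive because $f(B^n)\subset B^n$. So $f$ is an automorphism. ∎

*Proof of Theorem 0.4.* The distance $k_{B^n}(\varphi_t(z),\varphi_t(0))$ does not increase with $t$. Differentiating at $t=0$ gives the well-known inequality
$$\operatorname{Re}\langle G(z),z\rangle\le(1-\|z\|^2)\operatorname{Re}\langle G(0),z\rangle.$$
It suffices to show that $G$ is a polynomial field tangent to the sphere. The field $G(0)-\langle z,G(0)\rangle z$ is of this kind, and subtracting it does not affect (0.1). So we may assume that
$$G(0)=0,\qquad U(z):=-\operatorname{Re}\langle G(z),z\rangle\ge0.$$

For $x\in\partial B^n$, the function $U(\lambda x)/|\lambda|^2=-\operatorname{Re}\bigl(\langle G(\lambda x),x\rangle/\lambda\bigr)$ is harmonic and non-negative on $\Delta$. It is the Poisson integral of a positive measure $\nu_x$, so
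$$\frac{U(tx)}{1-t^2}=\int_{\partial\Delta}\frac{t^2}{|\omega-t|^2}\,d\nu_x(\omega).$$
This is non-decreasing in $t$, and its limit $\beta(x)$ is finite when (0.1) holds at $x$. Choose a compact set $E$ of positive measure on which $\beta$ is finite and the convergence is uniform. Let $p\in E$ be a density point of $E$, and put $V=U-\beta(p)(1-\|z\|^2)$.

Fix $b>1$, and for small $r$ define
$$W(r,b)=\{tx\mid x\in\partial B^n,\ |1-\langle x,p\rangle|<br,\ r/b<1-t<br\}.$$
Let $m(r)$ be the supremum of $|V|/r$ on $W(r,b)$, and let $I(r)$ be the mean of $|V|/r$ on $W(r,2b)$.

Each $z\in W(r,b)$ is the centre of a complex ellipsoid contained in $W(r,2b)$, with radius $cr$ in the direction of $z$ and $c\sqrt r$ in the orthogonal directions. Its volume is comparable to that of $W(r,2b)$. Now $V$ is the real part of a sum of products of a holomorphic function with an antiholomorphic affine function. Hence it is biharmonic in every system of complex affine coordinates. The interior estimates for biharmonic functions give
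$$|V(z)|/r+|\partial_v^2V(z)|\le C\,I(r)\tag{1.4}$$
for $z\in W(r,b)$ and unit vectors $v\perp z$, where $\partial_v$ is the holomorphic derivative.

On the part of $W(r,2b)$ where $x\in E$ we have $V=o(r)$. The remaining part has relative volume $o(1)$. If $tx\in W(r,2b)$ then $(1-2r)x\in W(2r,b)$, so Harnack's inequality on the disk through $x$ gives $|V(tx)|\le Cr(1+m(2r))$. Consequently
$$m(r)\le C\,I(r)\le o(1)\bigl(1+m(2r)\bigr).$$
Since $m$ is locally bounded, it follows that $m$ is bounded as $r\to0$, and then that $I(r)\to0$.

We have $\partial_v^2V(z)=-\frac12\langle d^2G_z(v,v),z\rangle$, and $b$ is arbitrary. By (1.4), Lemma 1.3 applies with $T=d^2G$ and $g=1$. Thus $\partial_j\partial_kG=\ell_je_k+\ell_ke_j$, where $\ell=(n+1)^{-1}d(\operatorname{div}G)$ is closed. One more differentiation gives $(\partial_l\ell_j)e_k=(\partial_k\ell_j)e_l$, so $\ell$ is constant and $G$ is a polynomial. Finally, $U$ vanishes on $E$ and hence on the sphere, which means that $G$ is tangent to the sphere. ∎

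For general domains we need a quantitative substitute for (B).

**Lemma 1.4.** *Let $0<\varepsilon\le1$, and let $g$ be a $C^1$ function on an open set $\Omega\subset\mathbb C$ with $|g|\le1$ and $|\bar\partial g|\le\varepsilon$.*

(i) *Suppose $\Omega=\{\lambda\mid\operatorname{dist}(\operatorname{Re}\lambda,T)<\operatorname{Im}\lambda<10\}$, where $T\subset[-10,10]$ is compact and $[-10,10]\setminus T$ has length at most $1/10$. If $g\to0$ as $\operatorname{Im}\lambda\to0$, then $|g|\le C\varepsilon^{1/2}$ on $\{|\lambda-i|\le1/2\}$, with $C$ absolute.*

(ii) *Suppose $\Omega=\{|\lambda|<3\}$, and $|g|\le\varepsilon$ on a set $T\subset[-1,1]$ of length at least $\kappa>0$. Then $|g|\le C\varepsilon^\theta$ on $\{|\lambda|\le1\}$, with $C,\theta>0$ depending only on $\kappa$.*

*Proof.* Subtracting from $g$ the Cauchy transform of $\mathbf 1_\Omega\,\bar\partial g$, we get a holomorphic function $g_0$ on $\Omega$ with $|g-g_0|\le C\varepsilon$.

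(i) Let $\omega$ be the harmonic measure of $\mathbb R\setminus T$ in the upper half-plane. We have $\omega\ge1/2$ on $\partial\Omega\setminus T$. Indeed, at such a point either $\operatorname{Im}\lambda=10$, or the open interval of centre $\operatorname{Re}\lambda$ and radius $\operatorname{Im}\lambda$ misses $T$. The maximum principle gives
$$\log|g_0|\le\log C+(1-2\omega)\log\varepsilon\quad\text{on }\Omega.$$
The disk $\{|\lambda-i|\le1/2\}$ lies in $\Omega$, and the Poisson formula shows that $\omega\le1/4$ on it.

(ii) We may assume that $T$ is closed. Let $\gamma$ be the Green potential in $\Omega$ of Lebesgue measure on $T$. It is harmonic off $T$, vanishes on $\partial\Omega$, and is bounded by an absolute constant $C_0$. It is at least $c\kappa$ on the closed unit disk. The maximum principle gives $\log|g_0|\le\log C+(\gamma/C_0)\log\varepsilon$. ∎

*Proof of Theorem 0.5.* We proceed in seven steps.

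**Step 1: almost every point of $E_f$ is conformal.** Fix $A>0$. Let $p$ be a density point of the closed set $\{\alpha_f\le A\}$, and let $F$ be a blow-up at $p$. By (1.2) and Lemma 1.1,
$$c\le(\rho_0\circ F)/\rho_0\le CA\quad\text{on }\mathbb H.\tag{1.5}$$
The Cayley transform $\mathcal C(\zeta)=(1+\zeta_1,\sqrt2\,\zeta')/(1-\zeta_1)$ maps $\mathbb H$ onto $B^n$, and
$$1-\|\mathcal C(\zeta)\|^2=2|\rho_0(\zeta)|/|1-\zeta_1|^2.$$
Since $|1-F_1|\ge1$, the map $\mathcal C\circ F\circ\mathcal C^{-1}$ has finite angular derivative at every point of $\mathcal C(\partial\mathbb H)$. By Theorem 0.3, $F$ is an automorphism of $\mathbb H$. It is therefore projective, and $\rho_0\circ F=\rho_0/|u|^2$ for an affine function $u$. By (1.5) $u$ is bounded on $\mathbb H$, hence constant. Lemma 1.1.(iii) shows that $p$ is conformal, and (A) completes the step.

**Step 2: a second order invariant.** Let
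$$N=\{(x,a\,\partial\rho_x)\mid x\in\partial D,\ a\in\mathbb C^*\}.$$
Its image in $\mathbb C^n\times\mathbb P^{n-1}$ is compact and totally real of maximal dimension [W]. By (C) there is a smooth function $Q(z,\xi,v)$, defined for $z,v\in\mathbb C^n$ and non-zero covectors $\xi$, with these properties:

- $Q$ is complex homogeneous of degree one in $\xi$, and is a complex quadratic form in $v$;
- $Q(x,\partial\rho_x,v)=\sum_{j,k}\partial_j\partial_k\rho(x)\,v_jv_k$ for $x\in\partial D$;
- $\bar\partial Q$ vanishes to infinite order along $N$.

Choose $\tilde Q$ for $\tilde D$ in the same way. The real analytic parts of the two boundaries are countable unions of compact sets. So for (iii) it is enough to consider points $p$ such that $Q$ and $\tilde Q$ are holomorphic near the fibres of $N$ and $\tilde N$ over $p$ and $f(p)$. We call this the *analytic case*.

For a local biholomorphism $\phi$ define
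$$\phi^*Q(z,\xi,v)=Q\bigl(\phi(z),\eta,d\phi_z(v)\bigr)+\eta\bigl(d^2\phi_z(v,v)\bigr),\qquad\eta=\xi\circ d\phi_z^{-1}.$$
By the chain rule, $(\phi\circ\psi)^*=\psi^*\phi^*$, and $\phi^*Q$ has the three properties above with respect to $\rho\circ\phi$. We always transform $Q$ and $\tilde Q$ by this rule when changing coordinates. In normal coordinates we then have
$$Q\bigl(0,dz_1,(0,v')\bigr)=0,\tag{1.6}$$
and likewise for $\tilde Q$.

Wherever $df$ is invertible, put $h=f^*\tilde Q-Q$. Explicitly, with $\eta=\xi\circ df_z^{-1}$,
$$h(z,\xi,v)=\xi\bigl(\Gamma_z(v,v)\bigr)+\tilde Q\bigl(f(z),\eta,df_z(v)\bigr)-Q(z,\xi,v).\tag{1.7}$$
As a function of a point, a covector and a vector, $h$ does not depend on the coordinates in the source or in the target.

Let $K^*(x,M)$ be the set of triples $(z,\xi,v)$ such that
$$z\in K(x,M),\qquad\|\xi-\partial\rho_x\|<M\delta(z)^{1/2},\qquad\xi(v)=0,\qquad\|v\|<M.$$
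We claim that if $x$ is conformal, then as $z\to x$ in $K^*(x,M)$ we have, for every $k$,
$$(f(z),[\eta])\to(f(x),[\partial\tilde\rho_{f(x)}]),\qquad|h|+\delta^6|dh|+\delta^{-k}|\bar\partial h|\to0,\tag{1.8}$$
and each derivative of $h$ is bounded by a power of $1/\delta$.

To see this, use normal coordinates at $x$ and $f(x)$, and let $r=\delta(z)^{1/2}$. Then $\xi=dz_1+O(r)$ and $v_1=O(r)$. So $\hat\xi=(\xi_1,\xi'/r)$ and $\hat v=(v_1/r,v')$ are bounded. With the derivatives of $f_r$ evaluated at $\Lambda_r^{-1}z$, we have
$$(\eta_1,\eta'/r)=\hat\xi\circ(df_r)^{-1},\qquad df_z(v)=r^{-1}\Lambda_r\,df_r(\hat v),$$
$$\xi\bigl(\Gamma_z(v,v)\bigr)=\hat\xi\bigl((df_r)^{-1}d^2f_r(\hat v,\hat v)\bigr).$$
Since $x$ is conformal, the last expression tends to $0$. Moreover $|\eta_1|$ is comparable to $1$, $\eta'=O(r)$, and $df_z(v)$ is bounded with first component $O(r)$. By (1.6) the other two terms of (1.7) tend to $0$ as well.

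For the derivatives, we have $\|df^{-1}\|\le C\delta^{-1/2}$, and $\|d^jf\|\le C_j\delta^{-j}$ by the Cauchy estimates. This gives the polynomial bounds, and in particular $|dh|\le C\delta^{-5}$. Finally, the only non-holomorphic ingredients of (1.7) are $Q$ and $\tilde Q$. They are evaluated at distance $O(r)$ from compact parts of $N$ and $\tilde N$, so $\bar\partial h=O(r^\infty)$. The claim is proved.

Now apply Egorov's theorem for all integers $k$ and $M$; the relevant suprema and oscillations are lower semicontinuous in $x$. We find compact sets $E$ of conformal points, with $E_f\setminus E$ of arbitrarily small measure, such that (1.8) holds uniformly for $x\in E$. In particular $f|_E$ is continuous.

Fix such a set $E$ and a density point $p\in E$ of it. By (A), it suffices to prove (i) and (iii) at $p$. We use normal coordinates at $p$ and $f(p)$.

**Step 3: $h$ vanishes to infinite order.** For $s,u\in\mathbb C^{n-1}$ put
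$$\xi_s=dz_1+s\cdot dz',\qquad v_s=(-s\cdot u,u),$$
so that $\xi_s(v_s)=0$. We claim that there are a ball $V\Subset\mathbb H$ centred at $-e_1$ and a constant $c>0$ such that
$$h(z,\xi_s,v_s)=O(r^\infty)\quad\text{for }z\in\Lambda_r(V),\ \|s\|<cr,\ \|u\|\le1,\tag{1.9}$$
and that the same holds for all derivatives in $(z,s)$. In the analytic case we claim that this function vanishes identically for small $r$.

Parametrize $\partial D$ near $0$ by $x(\lambda,\mu)$, where $\lambda\in\mathbb R$, $\mu=(\mu^1,\mu^2)\in\mathbb R^{n-1}\times\mathbb R^{n-1}$, $\operatorname{Im}x_1=\lambda$ and $x'=\mu^1+i\mu^2$. Define $s(\lambda,\mu)$ by requiring that $\partial\rho_x$ be proportional to $\xi_s$. Extend $(x,s)$ almost analytically to a map $(Z,s)$ of complex $(\lambda,\mu)$; in the analytic case take the holomorphic extension. By the normal form of $\rho$, the rescaled maps
$$\Theta_r(\lambda,\mu)=\bigl(\Lambda_r^{-1}Z(r^2\lambda,r\mu),\ r^{-1}s(r^2\lambda,r\mu)\bigr)$$
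converge in $C^\infty_{\rm loc}$ to the following automorphism of $\mathbb C^{2n-1}$:
$$\Theta_0(\lambda,\mu)=\bigl(i\lambda-\tfrac12\,\mu\cdot\mu,\ \mu^1+i\mu^2,\ \mu^1-i\mu^2\bigr).$$
Let $H_r(\lambda,\mu)$ be the function $h(Z,\xi_s,v_s)$ evaluated at $(r^2\lambda,r\mu)$. We estimate it on two sets.

First, fix $b>0$ so small that the $z$-component of $\Theta_0$ maps the closed polydisk
$$\Pi=\{|\lambda-i|\le1/2,\ |\mu_j|\le3b\text{ for all }j\}$$
into $\mathbb H$. For small $r$ the corresponding triples lie in a fixed $K^*(p,M)$. By (1.8) and the almost analyticity of $(Z,s)$,
$$|H_r|\le1,\qquad\bar\partial H_r=O(r^\infty)\qquad\text{on }\Pi.\tag{1.10}$$

Second, let $(\lambda_0,\mu)$ be real and small, and put $x=x(\lambda_0,\mu)$. Let $\lambda$ be small with $|\operatorname{Re}\lambda-\lambda_0|<\operatorname{Im}\lambda$. Then
$$Z(\lambda,\mu)=x+(\lambda-\lambda_0)\,\partial_\lambda x+O(|\lambda-\lambda_0|^2),$$
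and $\partial\rho_x(\partial_\lambda x)$ is purely imaginary and close to $i$. Hence $Z\in D$, and $\delta(Z)$ is comparable to $\operatorname{Im}\lambda$. Both $Z-x$ and $s(\lambda,\mu)-s(\lambda_0,\mu)$ are $O(\delta(Z))$. So, after multiplying $\xi_s$ by a scalar close to $1$, the triple $(Z,\xi_s,v_s)$ lies in $K^*(x,M)$ with $M$ fixed.

For real $\mu\in[-b,b]^{2n-2}$ let
$$T_{r,\mu}=\{\lambda\in[-10,10]\mid x(r^2\lambda,r\mu)\in E\},$$
and let $\Omega$ be the region built on $T_{r,\mu}$ as in Lemma 1.4.(i). Recall that (1.8) is uniform on $E$, and that $\bar\partial(Z,s)$ vanishes to infinite order at real points. For small $r$ we conclude that, uniformly in $\mu$,
$$|H_r|\le1,\qquad\bar\partial_\lambda H_r=O(r^\infty)\qquad\text{on }\Omega,$$
and that $H_r\to0$ as $\operatorname{Im}\lambda\to0$ in $\Omega$.

Since $p$ is a density point of $E$, for small $r$ the set $T_{r,\mu}$ satisfies the length hypothesis of Lemma 1.4.(i) for all $\mu$ in a set $W_r$ filling at least half of the cube $[-b,b]^{2n-2}$. Hence
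$$H_r=O(r^\infty)\quad\text{on }\{|\lambda-i|\le1/2\}\times W_r.$$

Next we apply Lemma 1.4.(ii), using (1.10), to the variables $\mu_1,\dots,\mu_{2n-2}$ in turn. This is possible by Fubini's theorem. Indeed, if a subset of a cube has relative measure at least $\kappa$, then its fibres in the first variable have relative length at least $\kappa/2$ over a set of relative measure at least $\kappa/2$ in the other variables. After $2n-2$ applications we get $H_r=O(r^\infty)$ on the complex polydisk $\{|\lambda-i|\le1/2,\ |\mu_j|\le b\}$.

For small $r$, the image of this polydisk under $\Theta_r$ contains a fixed neighbourhood of $\Theta_0(i,0)=(-e_1,0)$. This proves (1.9). The statement about derivatives follows from the polynomial bounds of Step 2 and the interpolation inequality $\|\cdot\|_{C^j}\le C\|\cdot\|_{C^0}^{1/2}\|\cdot\|_{C^{2j}}^{1/2}$, applied in the rescaled variables.

In the analytic case, the first part of (1.8) and the continuity of $f|_E$ show that, for small $r$, we only evaluate $Q$ and $\tilde Q$ where they are holomorphic. Then $\varepsilon$ can be taken arbitrarily small in every application of Lemma 1.4, and so $H_r=0$ on the last polydisk.

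**Step 4: a system of differential equations.** Write
$$\Gamma(v,w)=S(v,w)+\ell(v)w+\ell(w)v,\qquad\ell=\frac1{n+1}\,d\log\det df.$$
The trace-free tensor $S$ is the Schwarzian of $f$. By the symmetry of the third derivatives of $f$, the difference $\partial_l\Gamma^i_{jk}-\partial_k\Gamma^i_{jl}$ is a quadratic form in $\Gamma$. Setting $l=i$, summing over $i$, and using $d\ell=0$, we get
$$(n-1)\,\partial_k\ell_j=\sum_i\partial_iS^i_{jk}+B_{jk}(\Gamma),\tag{1.11}$$
where the $B_{jk}$ are universal quadratic forms.

We have $\xi_s(\Gamma(v_s,v_s))=\xi_s(S(v_s,v_s))$. This is a polynomial of degree at most $3$ in $s$, and it is quadratic in $u$. It determines $S$. Indeed, if it vanishes then $S(v,v)\in\mathbb Cv$ for all $v$. As in Lemma 1.3, $S(v,v)$ is then a linear form times $v$, and the form is zero because $S$ is trace-free.

Fix a linear left inverse of the map sending $S$ to this polynomial. For a smooth function $\psi(s,u)$, quadratic in $u$, let $\mathcal L\psi$ be the result of applying the left inverse to $\sum_{|\beta|\le3}\partial_s^\beta\psi(0,u)\,s^\beta/\beta!$. Then (1.7) becomes
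$$S_z=\Sigma(z,f(z),df_z)+e(z),\tag{1.12}$$
where
$$\Sigma(z,w,A)=\mathcal L\bigl[Q(z,\xi_s,v_s)-\tilde Q(w,\xi_s\circ A^{-1},Av_s)\bigr],\qquad e(z)=\mathcal L\bigl[h(z,\xi_s,v_s)\bigr].$$
The function $\Sigma$ is smooth for invertible $A$. By Step 3, $e$ and all its derivatives are $O(r^\infty)$ on $\Lambda_r(V)$.

Put $Y=(f,df,\ell)$. Equation (1.12) expresses $d^2f=df\circ\Gamma$ in terms of $z$, $Y$ and $e$. Differentiating (1.12) and using (1.11), we express the derivatives of $\ell$ in terms of $z$, $Y$, $e$ and $\partial e$. Thus
$$\partial Y=\mathcal R(z,Y,e,\partial e),\tag{1.13}$$
where $\mathcal R$ is smooth as long as the matrix component of $Y$ is invertible.

We now show that $Y(-te_1)$ has a limit $Y_0$ as $t\to0^+$, and that the matrix component of $Y_0$ is invertible. Form $S_r,\ell_r,\Sigma_r,e_r$ from $f_r$, $\Lambda_r^*Q$ and $\Lambda_r^*\tilde Q$, using the same $\mathcal L$. By homogeneity,
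$$\Lambda_r^*Q(z,\xi,v)=Q\bigl(\Lambda_rz,(\xi_1,r\xi'),(rv_1,v')\bigr).$$
By (1.6), this tends to $0$ in $C^\infty_{\rm loc}$ on $\{\xi_1\ne0\}$, and the same holds for $\tilde Q$. Hence $\Sigma_r\to0$ in $C^\infty_{\rm loc}$ on the set where $A$ is invertible and $(A^{-1})_{11}\ne0$. Similarly, $e_r(z)=\mathcal L[h(\Lambda_rz,\xi_{rs},v_{rs})]$. By Step 3, $e_r$ and its first derivatives tend to $0$ uniformly on the whole segment $\{-te_1\mid0<t\le1\}$.

Choose a sequence $r\to0$ along which $f_r\to F$, where $F$ is a linear map of the form (1.3). Put
$$y(t)=\bigl(\|f_r-F\|+\|df_r-dF\|+\|\ell_r\|\bigr)(-te_1).$$
This function is locally Lipschitz on $(0,1]$, and $y(1)\to0$ as $r\to0$. By (1.11) and (1.12) for $f_r$, there are $c_0,C>0$ independent of $r$ and $t$, and numbers $\varepsilon_r\to0$, such that wherever $y(t)\le c_0$ we have
$$\|S_r\|+\|\partial S_r\|\le C\varepsilon_r,\qquad\|d^2f_r\|+\|\partial\ell_r\|\le C(y+\varepsilon_r).$$
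At such points $|y'|\le C(y+\varepsilon_r)$ almost everywhere. By Gronwall's inequality, for $r$ small enough $y\le c_0/2$ on all of $(0,1]$.

Fix one such $r$. Then $(f_r,df_r,\ell_r)$ has bounded derivative on the segment, and so it converges as $t\to0^+$. If $c_0$ was chosen small, the limit of $df_r$ is invertible. Undoing the fixed dilation $\Lambda_r$, we obtain $Y_0$.

**Step 5: proof of (i).** Each point of $\Lambda_r(V)$ is joined to $-r^2e_1$ by a segment in $\Lambda_r(V)$ of length $O(r)$. By (1.13), $\partial Y$ is bounded on this segment as long as $Y$ stays near $Y_0$. Therefore $Y\to Y_0$ uniformly on $\Lambda_r(V)$ as $r\to0$. Differentiating (1.13) repeatedly, we see that all derivatives of $f$ have limits in the same sense.

Let $P_k$ be the Taylor polynomial of degree $k$ formed with these limits. Integrating along the axis and then along the segments above gives $f-P_k=O(r^{k+1})$ on $\Lambda_r(V)$.

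Let $X\subset\mathbb H$ be compact. The maps $(f-P_k)\circ\Lambda_r$ are holomorphic and uniformly bounded on a fixed connected neighbourhood of $X\cup\overline V$. By the two-constants theorem they are $O(r^{\theta(k+1)})$ near $X$, with $\theta>0$ independent of $k$. The Cauchy estimates give
$$\partial^\beta(f-P_k)=O\bigl(r^{\theta(k+1)-2|\beta|}\bigr)\quad\text{on }\Lambda_r(X).$$
Since $k$ is arbitrary, (i) follows. We also see that if $\hat f$ is a smooth map with the Taylor series just found, then
$$f-\hat f\text{ and all its derivatives are }O(\delta^\infty)\text{ in each }K(p,M).\tag{1.14}$$

**Step 6: proof of (iii).** In the analytic case $e=0$ on $\Lambda_r(V)$ for small $r$. If $A_0$ is the limit of $df$, then $dz_1\circ A_0^{-1}$ is proportional to $\partial\tilde\rho_{f(p)}$, by (1.8). Hence $\mathcal R_0(z,Y)=\mathcal R(z,Y,0,0)$ is holomorphic near $(0,Y_0)$.

Let $z_0=-te_1$ with $t$ small, and consider the initial value problem
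$$\frac{d\mathcal Y}{d\sigma}=\mathcal R_0(z_0+\sigma w,\mathcal Y)\,w,\qquad\mathcal Y(0)=Y(z_0).$$
It is solvable on $0\le\sigma\le1$ for $\|w\|<c$, with $c$ independent of $t$. The value $\mathcal Y(1)$ is holomorphic in $w$, and it equals $Y(z_0+w)$ for small $w$. Taking $t$ small enough, we obtain a holomorphic extension of $f$ to a neighbourhood of $p$, with $df_p$ invertible.

The real analytic function $\tilde\rho\circ f|_{\partial D}$ vanishes on $E$, which has positive measure in every neighbourhood of $p$. So it vanishes identically near $p$.

**Step 7: proof of (ii).** We now know that (i) and (1.14) hold almost everywhere on $E_f$. Discarding a set of arbitrarily small measure, we find a compact set $E'$ of such points with the following property: each derivative of $f$ is uniformly bounded on the inner normal segments of a fixed length at points of $E'$. Let $p\in E'$ be a density point of $E'$, and let $\hat f$ be as in (1.14).

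Take $x\in E'$ with $\tau(x,p)\le Cr^2$, and let $z$ be the point at distance $r^2$ from $x$ on the inner normal. Then $z$ lies in a fixed $K(p,M)$. Taylor's formula on the segment from $z$ to $x$, together with (1.14), gives $f(x)-\hat f(x)=O(r^\infty)$. Since $f(x)\in\partial\tilde D$, we get $\tilde\rho(\hat f(x))=O(r^\infty)$.

Use the parametrization $x(\lambda,\mu)$ of Step 3 at $p$, and give weight $2$ to $\lambda$ and weight $1$ to $\mu$. Suppose that the Taylor series of $\tilde\rho\circ\hat f\circ x$ is not zero, and let $P$ be its homogeneous part of lowest weight. After rescaling, the estimate above shows that $|P|\le Cr$ on a subset of the unit cube whose relative measure tends to $1$ as $r\to0$. This forces $P=0$, a contradiction. ∎

A hypersurface is *spherical* at a point if near that point it is locally biholomorphic to $\partial B^n$. For the last theorem we use three results on bounded strongly pseudoconvex domains with real analytic boundary. Such boundaries are connected, since $n\ge2$.

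- If $\partial D$ is spherical at one point, then it is spherical everywhere (Pinchuk [P1]).
- If $\partial D$ is not spherical, then every germ of a biholomorphism sending $\partial D$ into $\partial\tilde D$ continues, as a germ of the same kind, along every path in $\partial D$ (Pinchuk [P2]).
- If $\partial D$ is spherical, then the universal covering of $D$ is $B^n$ (Nemirovski and Shafikov [NS]).

*Proof of Theorem 0.6.* By Theorem 0.5.(iii), $f$ extends biholomorphically across some $p\in\partial D$, sending $\partial D$ into $\partial\tilde D$.

Suppose first that $\partial D$ is not spherical. The continuations of this germ along paths in $\partial D$ agree with $f$ on the inner side. So $f$ extends in the same way across every boundary point, and it is therefore proper. The zero set of $\det df$ is compact in $D$, and hence empty. Thus $f$ is a finite covering.

Otherwise both boundaries are spherical. Let $\pi\colon B^n\to D$ and $\tilde\pi\colon B^n\to\tilde D$ be universal coverings, and let $g\colon B^n\to B^n$ satisfy $\tilde\pi\circ g=f\circ\pi$. Choose a simply connected smooth strongly pseudoconvex domain $D_0\subset D$ that coincides with $D$ near $p$. Let $\psi\colon D_0\to B^n$ be a branch of $\pi^{-1}$.

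The maps $\pi$ and $\tilde\pi$ do not increase the Kobayashi distance. By (D), for $z$ near $p$,
$$1-\|\psi(z)\|\le C\delta(z),\qquad1-\|g(\psi(z))\|\le C\tilde\delta(f(z))\le C\delta(z).$$
By the first inequality and Theorem 0.5.(iii), $\psi$ extends biholomorphically across some boundary point near $p$. The extension sends a piece of $\partial D$ onto an open subset of the sphere. By the second inequality, and (1.1) applied to $\psi$, this open subset lies in $E_g$.

Theorem 0.3 shows that $g$ is an automorphism. Thus $\pi$ and $f\circ\pi$ are both coverings, and so $f$ is a covering. ∎

We conclude with the examples announced in the introduction.

*Example 1.5.* In Theorem 0.3 it is not enough for $E_f$ to contain a real hypersurface of the sphere. The maps
$$\varphi_t(z)=\bigl(z_1-\tfrac12(1-e^{-2t})z_2^2,\ e^{-t}z_2,\ z_3,\dots,z_n\bigr)$$
form a semigroup of self-maps of $\mathbb H$, and
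$$\rho_0\circ\varphi_t=\rho_0-2(1-e^{-2t})(\operatorname{Re}z_2)^2.$$
For $t>0$ they are not automorphisms. After conjugation by the Cayley transform, they have finite angular derivative at every point of $\mathcal C(\partial\mathbb H\cap\{\operatorname{Re}z_2=0\})$.

*Example 1.6.* Theorem 0.6 fails for smooth boundaries. Let $X\subset\partial B^n$ be any closed set. Let $\chi\ge0$ be a smooth function on $\mathbb C^n$, small in $C^2$, whose zero set is $X$. Then
$$D=\{\|z\|^2-1+\chi(z)<0\}$$
is strongly convex, and the inclusion $f\colon D\to B^n$ has $E_f=X$. In particular, the set $E_f$ in Theorem 0.5 can have positive measure and empty interior.

*Example 1.7.* The covering in Theorem 0.6 can have infinitely many sheets. Following Burns and Shnider [BuS], let
$$\tilde D=\bigl\{w\in\mathbb C^n\bigm|e^{-\pi/2}<|w_1|<e^{\pi/2},\ \|w'\|^2<2\cos\log|w_1|\bigr\}.$$
This is a bounded strongly pseudoconvex domain with real analytic boundary. The map $z\mapsto\bigl((-z_1)^i,\ z'/\sqrt{-z_1}\bigr)$ is an infinite covering of $\tilde D$ by $\mathbb H$. It extends locally biholomorphically across $\partial\mathbb H\setminus\{0\}$, sending boundary to boundary. Composing it with $\mathcal C^{-1}$ gives a non-proper map $f\colon B^n\to\tilde D$ such that $E_f$ contains all but two points of the sphere.
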